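\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{MainTheorem}{Main Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\II}{I\!I}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Dd}{\mathcal{D}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Isoparametric hypersurfaces in $\C H^n$: a short proof]{A short proof of the classification of isoparametric hypersurfaces in complex hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of D\'{\i}az-Ramos, Dom\'{\i}nguez-V\'{a}zquez and Sanmart\'{\i}n-L\'{o}pez that lists the isoparametric hypersurfaces of $\C H^n$.
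\end{abstract}

\maketitle

\section{Introduction and main result}\label{sec:intro}

A hypersurface is called isoparametric when, locally, it and its nearby parallel hypersurfaces have constant mean curvature. D\'{\i}az-Ramos, Dom\'{\i}nguez-V\'{a}zquez and Sanmart\'{\i}n-L\'{o}pez~\cite{DDS17} found all such hypersurfaces of the complex hyperbolic space. The purpose of this article is to give a simpler proof of their theorem.

\begin{MainTheorem}
A connected real hypersurface of $\C H^n$, $n\geq 2$, is isoparametric if and only if, up to congruence, it is an open part of one of the following:
\begin{enumerate}[{\rm (i)}]
\item a tube around a totally geodesic $\C H^k$, where $0\leq k\leq n-1$;
\item a tube around a totally geodesic $\R H^n$;
\item a horosphere;
\item the Lohnherr hypersurface $W^{2n-1}$, or a hypersurface equidistant to it;
\item a tube around a Berndt-Br\"{u}ck submanifold $W^{2n-k}_\varphi$, where $2\leq k\leq n-1$, $0<\varphi\leq\pi/2$, and $k$ is even unless $\varphi=\pi/2$;
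\item a tube around $W_{\g{w}}$, where $\g{w}$ is a proper real subspace of $\g{g}_\alpha\cong\C^{n-1}$ whose orthogonal complement $\g{w}^\perp$ has nonconstant K\"{a}hler angle.
\end{enumerate}
The submanifolds $W^{2n-1}$, $W^{2n-k}_\varphi$ and $W_{\g{w}}$ are ruled, homogeneous and minimal.
\end{MainTheorem}

The notation is as follows. Take an Iwasawa decomposition $\g{su}(1,n)=\g{k}\oplus\g{a}\oplus\g{g}_\alpha\oplus\g{g}_{2\alpha}$, where $\g{k}$ is the isotropy algebra at $o\in\C H^n$. A proper real subspace $\g{w}\subset\g{g}_\alpha$ gives a subalgebra $\g{s}_{\g{w}}=\g{a}\oplus\g{w}\oplus\g{g}_{2\alpha}$ with connected group $S_{\g{w}}$, and $W_{\g{w}}=S_{\g{w}}\cdot o$. This orbit has codimension $k=\dim\g{w}^\perp$. The K\"{a}hler angle of a nonzero $v\in\g{w}^\perp$ is the angle between $iv$ and $\g{w}^\perp$. One writes $W^{2n-1}$ for $W_{\g{w}}$ if $k=1$, and $W^{2n-k}_\varphi$ if the K\"{a}hler angle is a constant $\varphi$.

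The corresponding problem in real hyperbolic spaces was solved by Cartan~\cite{Ca38}. In $\C H^n$, the examples (i)--(iii) form Montiel's list~\cite{Mo85}, and Berndt~\cite{Be89} showed that they are the only Hopf hypersurfaces with constant principal curvatures. The examples (iv) and (v) come from~\cite{LR99,Be98,BB01}, and Berndt and Tamaru~\cite{BT07} proved that (i)--(v) exhaust the homogeneous hypersurfaces. The family (vi) was discovered by D\'{\i}az-Ramos and Dom\'{\i}nguez-V\'{a}zquez~\cite{DD12}. More recently, Csik\'{o}s and Horv\'{a}th~\cite{CH25} classified a class of rational isoparametric functions on Damek-Ricci spaces, and Cidre-D\'{\i}az and Dom\'{\i}nguez-V\'{a}zquez~\cite{CD26} classified the minimal homogeneous submanifolds of $\C H^n$.

The only earlier proof of the Main Theorem that we know of is the one in~\cite{DDS17}. It lifts the hypersurface to the anti-De Sitter space and treats separately the four Jordan types of the shape operator. Three types are reduced to Berndt's theorem. The remaining one requires a long analysis of the Gauss and Codazzi equations of the hypersurface, followed by a rigidity theorem for $W_{\g{w}}$ that extends one of Berndt and D\'{\i}az-Ramos~\cite{BD09} and is proved by integrating along horocycles.

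We keep the outline of~\cite{DDS17}: lift, apply Cartan's formula, pass to the focal submanifold, identify it, and continue analytically. The simplification comes from three observations.
\begin{enumerate}[(1)]
\item The real part of Cartan's formula shows that $2\re\lambda/(1+|\lambda|^2)$ has the same value for all principal curvatures $\lambda$ of the lift, whatever the Jordan type. Hence, horospheres aside, the shape operators of the focal submanifold have purely imaginary spectrum.
\item In Lorentzian signature, the quadratic form of such an operator is a product of two linear forms. This determines the second fundamental form of the focal submanifold by linear algebra alone.
\item The Codazzi equation then shows that the focal submanifold is the projection of a \emph{real linear subspace} of $\C^{n+1}$. Linear algebra identifies the subspace, and yields $\C H^k$, $\R H^n$ or $W_{\g{w}}$.
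\end{enumerate}
We use no lemma of~\cite{DDS17} and no previous classification. Besides basic submanifold geometry, the only external ingredient is the analyticity of hypersurfaces of constant mean curvature.

Section~\ref{sec:prelim} contains the preliminaries and a linear description of the examples. Observation~(1) is carried out in Section~\ref{sec:lorentz}, and observations~(2) and~(3) in Section~\ref{sec:rigidity}. The pieces are assembled in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Hopf map}\label{sec:hopf}\hfill

We scale $\C H^n$ to have holomorphic sectional curvature $-4$. Let $\C^{1,n}$ be $\C^{n+1}$ with the Hermitian form $h(z,w)=-z_0\bar w_0+\sum_{j=1}^n z_j\bar w_j$. Orthogonality refers to $\langle\cdot,\cdot\rangle=\re h$, for which multiplication by $i$ is skew-adjoint. The anti-De Sitter space is the Lorentzian manifold $H=\{z:\langle z,z\rangle=-1\}$. The Hopf map $\pi\colon H\to\C H^n=H/S^1$ is a semi-Riemannian submersion whose fibers are tangent to the timelike field $V_z=iz$.

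Let $\tilde W$ be a Lorentzian submanifold of $H$ with position vector $p$. Its normal bundle $\nu\tilde W$ in $H$ is spacelike. We write $(\cdot)^\top$ and $(\cdot)^\nu$ for the orthogonal projections of $\C^{1,n}$ onto $T\tilde W$ and $\nu\tilde W$. If $D$ is the ordinary derivative, the Gauss and Weingarten formulas are
\[
D_XY=\nabla_XY+\II(X,Y)+\langle X,Y\rangle p,\qquad D_X\eta=-A_\eta X+\nabla^\perp_X\eta,
\]
and the Codazzi equation says that $(\nabla_X\II)(Y,Z)$ is totally symmetric. When $V$ is tangent to $\tilde W$, we put $\Psi X=\II(X,V)$ and $u_\eta=A_\eta V$. Since $D_XV=iX$,
\begin{equation}\label{eq:Psi}
\Psi X=(iX)^\nu,\qquad \Psi V=0,\qquad u_\eta=-(i\eta)^\top,\qquad \langle u_\eta,X\rangle=\langle\Psi X,\eta\rangle.
\end{equation}
In particular $u_\eta$ is orthogonal to $V$, so it is spacelike or zero.

Now let $M$ be a connected hypersurface of $\C H^n$ with a unit normal field. Its lift $\tilde M=\pi^{-1}(M)$ is a Lorentzian hypersurface of $H$. Denote by $z$ its position vector, by $\xi$ the lifted normal, and by $\Ss=-d\xi$ its shape operator. By~\eqref{eq:Psi},
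\begin{equation}\label{eq:SV}
\Ss V=-i\xi,\qquad \langle\Ss V,V\rangle=0.
\end{equation}
The shape operator of $M$ is the compression of $\Ss$ to the orthogonal complement of $V$. Thus $M$ has mean curvature $\tr\Ss$. The next fact is well known; see~\cite{H84} and~\cite[Section~2]{DDS17}.

\begin{lemma}\label{lem:charpoly}
If $M$ is isoparametric, the characteristic polynomial of $\Ss$ is constant.
\end{lemma}

\begin{proof}
The parallel hypersurface at distance $t$ lifts to $\cosh t\,z+\sinh t\,\xi$, with unit normal $\sinh t\,z+\cosh t\,\xi$. So its mean curvature is
\[
\tr\bigl((\cosh t\,\Ss-\sinh t)(\cosh t-\sinh t\,\Ss)^{-1}\bigr)=-\frac{d}{dt}\log\det(\cosh t-\sinh t\,\Ss).
\]
Integrating from $0$, we see that $\det(1-\tanh t\,\Ss)$ is locally independent of the point for all small~$t$.
\end{proof}

\subsection{Self-adjoint operators in Lorentzian signature}\label{sec:linear}\hfill

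The following lemma can be read off from the normal forms in~\cite[Chapter~9]{ON83}, but a direct proof is just as quick. We count $0$ as purely imaginary.

\begin{lemma}\label{lem:linear}
Let $A$ be a self-adjoint operator on a Lorentzian vector space $T$.
\begin{enumerate}[{\rm (a)}]
\item The real primary components of $A$ are mutually orthogonal. One is Lorentzian, and the others are spacelike eigenspaces. If the Lorentzian one belongs to a pair of nonreal eigenvalues, it is a plane.
\item If $A\neq0$ is nilpotent, there is a null vector $E\neq0$ with $AE=0$ and $A(E^\perp)\subset\R E$.
\item If all eigenvalues of $A$ are purely imaginary, and $V$ is a timelike vector with $\langle AV,V\rangle=0$, then there is a linear form $\omega$ with $\omega(V)=1$ such that
\[
\langle AX,X\rangle=2\,\omega(X)\langle AV,X\rangle\quad\text{for all }X\in T.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
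(a) The primary projections are polynomials in $A$, hence self-adjoint. So the components are orthogonal and nondegenerate. All but one are positive definite, and $A$ is diagonalizable on these. The complex generalized eigenspace of a nonreal eigenvalue is totally isotropic for the Hermitian extension of the metric. This extension has index one, so that space is a line.

(b) Take $E\neq0$ in the image of the last nonzero power of $A$. Then $AE=0$, and $E$ is null because the image of $A$ is orthogonal to its kernel. On the Euclidean space $E^\perp/\R E$, the operator induced by $A$ is self-adjoint and nilpotent, hence zero.

(c) We may assume $A\neq0$. The form $q(X)=\langle AX,X\rangle$ vanishes on a hyperplane. If $A$ is nilpotent, this follows from (b). Otherwise, by (a), $A$ has positive determinant on an invariant Lorentzian plane $P$ and vanishes on $P^\perp$. Then $q|_P$ is indefinite, and we take the sum of $P^\perp$ and a $q$-isotropic line of $P$.

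Thus $q=2\omega\psi$ for two linear forms. As $q(V)=0$, we may assume $\psi(V)=0$, and then $\langle AV,\cdot\rangle=\omega(V)\psi$. If $\omega(V)$ were zero, $A$ would kill $V$ and restrict to a self-adjoint operator with purely imaginary eigenvalues on the Euclidean space $V^\perp$, forcing $A=0$. So we can rescale to $\omega(V)=1$.
\end{proof}

\subsection{The examples}\label{sec:examples}\hfill

The hypersurfaces (i), (ii) and (iii), together with their nearby parallels, are orbits of the closed subgroups $S(U(1,k)U(n-k))$, $SO^0(1,n)$ and $\exp(\g{g}_\alpha\oplus\g{g}_{2\alpha})$, respectively. So they are closed, embedded, analytic and isoparametric.

To describe $W_{\g{w}}$, take $p\in H$ and a null vector $e$ with $h(p,e)=-1$. Then $B=e-p$ is a unit vector orthogonal to $\C p$. Write $\C^{n-1}$ for the orthogonal complement of $\C p\oplus\C e$, and consider the skew-Hermitian maps
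\[
\phi_v(z)=h(z,v)e-h(z,e)v,\qquad v\in\R B\oplus\C^{n-1}\oplus\R ie.
\]
The map $\phi_B$ interchanges $p$ and $B$ and kills $\C^{n-1}$. Moreover, $[\phi_B,\phi_v]$ equals $\phi_v$ for $v\in\C^{n-1}$ and $2\phi_v$ for $v=ie$. Hence the three summands give the spaces $\g{a}$, $\g{g}_\alpha$, $\g{g}_{2\alpha}$ of an Iwasawa decomposition at $o=\pi(p)$. Since $\phi_v(p)=v$ for $v\in\C^{n-1}$, this is the usual identification $\g{g}_\alpha\cong\C^{n-1}$. All Iwasawa decompositions are conjugate, so the choice of $p$ and $e$ is immaterial up to congruence.

For a proper real subspace $\g{w}\subset\C^{n-1}$, let $\g{w}^\perp$ be its orthogonal complement in $\C^{n-1}$ and put
\[
U_{\g{w}}=\R p\oplus\C e\oplus\g{w}.
\]
The isoparametric property in the next proposition is due to~\cite{DD12}, and the function $F$ in its proof belongs to one of the families in~\cite{CH25}.

\begin{proposition}\label{prop:examples}
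The orbit $S_{\g{w}}\cdot p$ is open in $U_{\g{w}}\cap H$. The submanifold $W_{\g{w}}$ is minimal. Its tubes, and $W_{\g{w}}$ itself if it is a hypersurface, are closed, embedded, analytic and isoparametric.
\end{proposition}

\begin{proof}
The algebra $\g{s}_{\g{w}}$ consists of the $\phi_v$ with $v$ in $\Dd=\R B\oplus\g{w}\oplus\R ie=T_p(U_{\g{w}}\cap H)$. It preserves $U_{\g{w}}$, because $h(\cdot,e)$ is real on $U_{\g{w}}$, and it maps $p$ onto $\Dd$. This proves the first claim.

The tangent space of $\tilde W=\pi^{-1}(W_{\g{w}})$ at $p$ is $\Dd\oplus\R V$, and $\Dd$ is the orthogonal complement in it of the null vector $E=-ie\in\Dd$. Since $U_{\g{w}}$ is linear, $\II$ vanishes on $\Dd\times\Dd$. Also $\II(E,V)=e^\nu=0$. Therefore $A_\eta E=0$ and $A_\eta\Dd\subset\R E$, and the image of $A_\eta$ lies in $\Dd$. So every $A_\eta$ is nilpotent, at $p$ and by homogeneity everywhere. As $\II(V,V)=0$, it follows that $W_{\g{w}}$ is minimal.

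The lifted tube of radius $t$ is parametrized by $\cosh t\,q+\sinh t\,\eta$, where $\eta$ is a unit normal vector at $q\in\tilde W$. Its unit normal is $\sinh t\,q+\cosh t\,\eta$. Differentiating, we find that its shape operator is
\[
(\cosh t\,A_\eta-\sinh t)(\cosh t-\sinh t\,A_\eta)^{-1}
\]
on $T_q\tilde W$, and $-\coth t$ on the $k-1$ remaining directions, where $k=\dim\g{w}^\perp$. The trace is $-(2n+1-k)\tanh t-(k-1)\coth t$, which depends only on $t$. If $k=1$, the second term is absent and every $t\in\R$ is allowed. This gives the isoparametric property.

Finally, each point of $\C H^n$ has a unique lift $z$ with $h(z,e)$ real and negative. Let $F$ be the squared length of the orthogonal projection of this lift onto $\g{w}^\perp$; it is an analytic function on $\C H^n$. The points of $W_{\g{w}}$ lift to points $q\in S_{\g{w}}\cdot p$, where the normal vectors $\eta$ lie in $U_{\g{w}}^\perp=\R ie\oplus\g{w}^\perp$. Hence $F(\pi(\cosh t\,q+\sinh t\,\eta))=\sinh^2t$ for unit $\eta$. The analytic submanifold $W_{\g{w}}$ is closed and embedded, since $S_{\g{w}}$ is a closed subgroup of the simply transitive Iwasawa group. So its normal geodesics cover $\C H^n$, and its tubes are regular level sets of $F$.
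\end{proof}

If $\g{w}$ is complex, then $W_{\g{w}}$ is open and closed in $\pi((\C p\oplus\C e\oplus\g{w})\cap H)$, so it is a totally geodesic complex hyperbolic subspace. In general, $W_{\g{w}}$ is ruled by the $S_{\g{w}}$-translates of $W_{\g{w}\cap i\g{w}}$.

\section{Lorentzian isoparametric hypersurfaces}\label{sec:lorentz}

In this section $M$ is a connected isoparametric hypersurface of $\C H^n$ with a unit normal field, and $\tilde M$, $z$, $\xi$, $\Ss$ are as in Subsection~\ref{sec:hopf}. By Lemma~\ref{lem:charpoly}, the complex eigenvalues $\lambda$ of $\Ss$ and their algebraic multiplicities $m_\lambda$ are constant. The primary components of $\Ss$ are therefore smooth nondegenerate subbundles, each of constant signature. We call an eigenvalue \emph{spacelike} if its component is spacelike. By Lemma~\ref{lem:linear}(a), all eigenvalues are spacelike except for one real eigenvalue or one conjugate pair.

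\subsection{Cartan's formula}\hfill

We use the following observation twice.

\begin{lemma}\label{lem:focal}
Let $a,b\in\R$ be such that $a-b\Ss$ is invertible or $a/b$ is a spacelike eigenvalue, and let $K=\ker(a-b\Ss)$. Locally, $f=az+b\xi$ is a submersion onto a Lorentzian submanifold $\Sigma$ of $\C^{1,n}$, with fibers tangent to $K$. The tangent space of $\Sigma$ at $f(z)$ is the orthogonal complement of $K_z$ in $T_z\tilde M$, and its normal space is $K_z\oplus\R z\oplus\R\xi$. On this tangent space, the shape operators of $\Sigma$ satisfy
\[
A_z=-(a-b\Ss)^{-1},\qquad A_\xi=\Ss(a-b\Ss)^{-1}.
\]
\end{lemma}

\begin{proof}
The differential $df=a-b\Ss$ has constant rank, and its image is the orthogonal complement of $K$. For any field $\zeta$ along $f$ that is normal to $\Sigma$, the vector $A_\zeta\,df(X)$ is the tangential part of $-d\zeta(X)$. Apply this to $\zeta=z$ and $\zeta=\xi$.
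\end{proof}

The next identity is the Lorentzian version of Cartan's formula, due to Nomizu~\cite{No81} and Hahn~\cite{H84}. The idea of deriving it from the mean curvature of a focal set goes back to Nomizu~\cite{No75} and M\"{u}nzner~\cite{Mu80}.

\begin{lemma}\label{lem:cartan}
For every spacelike eigenvalue $\mu$,
\[
\sum_{\lambda\neq\mu}m_\lambda\frac{1-\lambda\mu}{\lambda-\mu}=0.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:focal} to $f=\mu z+\xi$. A fiber $f^{-1}(y)$ is contained in the normal space of $\Sigma$ at $y$. On this space consider the linear form $\ell(\zeta)=\tr A_\zeta$. It is constant on the fiber, with value $\sum_{\lambda\neq\mu}m_\lambda/(\lambda-\mu)$. So $\ell$ annihilates $K_z$, and also the acceleration $c''(0)$ of a unit speed curve $c$ in the fiber with $c(0)=z$. From $\langle c'',z\rangle=-1$ and $\langle c'',\xi\rangle=\langle\Ss c',c'\rangle=\mu$ we get $c''(0)\in z+\mu\xi+K_z$. Thus $\ell(z+\mu\xi)=0$. This is the formula, because $A_{z+\mu\xi}=(1-\mu\Ss)(\Ss-\mu)^{-1}$.
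\end{proof}

\subsection{The principal curvatures}\hfill

For $\lambda\in\C$ define
\[
\tau(\lambda)=\frac{2\re\lambda}{1+|\lambda|^2}\in[-1,1].
\]
Evaluating Cartan's formula at an extremal eigenvalue is a classical device; compare~\cite{Ca38}, \cite{X99} and~\cite[Section~3]{DDS17}. With $\tau$ it handles all Jordan types at once.

\begin{proposition}\label{prop:tau}
The function $\tau$ takes the same value at all eigenvalues of $\Ss$.
\end{proposition}

\begin{proof}
For real $\mu$ and $\lambda\neq\mu$,
\[
\re\frac{1-\lambda\mu}{\lambda-\mu}
=\frac{(1+\mu^2)\re\lambda-\mu(1+|\lambda|^2)}{|\lambda-\mu|^2}
=\frac{(1+\mu^2)(1+|\lambda|^2)}{2|\lambda-\mu|^2}\bigl(\tau(\lambda)-\tau(\mu)\bigr).
\]
Since $\tau(\bar\lambda)=\tau(\lambda)$, the function $\tau$ takes a single value on the eigenvalues that are not spacelike. If it were not constant on the spectrum, its maximum or its minimum there would be attained at a spacelike eigenvalue $\mu$. The real parts of the terms in Lemma~\ref{lem:cartan} would then be all nonpositive or all nonnegative, and not all zero. This is impossible.
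\end{proof}

Reversing $\xi$ if necessary, we assume that this common value $\tau_0$ lies in $[0,1]$.

\begin{proposition}\label{prop:horosphere}
If $\tau_0=1$, then $M$ is an open part of a horosphere.
\end{proposition}

\begin{proof}
The equation $\tau(\lambda)=1$ means $|\lambda-1|^2=0$, so $A=1-\Ss$ is nilpotent. By~\eqref{eq:SV}, $AV=i(z+\xi)$, a nonzero null vector. Take $E$ as in Lemma~\ref{lem:linear}(b). The null vectors $AV$ and $E$ are orthogonal, hence proportional. Since $T_z\tilde M=E^\perp\oplus\R V$, the image of $A$ is $\R\,i(z+\xi)$. But $A=d(z+\xi)$, so locally $z+\xi$ is a multiple of a fixed null vector $e$ by a function of modulus one. From $h(z,z+\xi)=-1$ we get $|h(z,e)|=1$, which is the equation of a horosphere. The circle $S^1e$ is locally constant, hence the same along all of $\tilde M$.
\end{proof}

\subsection{The focal submanifold}\hfill

Suppose now that $\tau_0<1$, and write $\tau_0=\tanh2r$ with $r\geq0$. Put
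\[
p=\cosh r\,z+\sinh r\,\xi,\qquad \eta=\sinh r\,z+\cosh r\,\xi.
\]
We call the image of $p$ the focal submanifold, although it may be a hypersurface. The passage from an open set of normal vectors to all of them in the next proof follows~\cite{Mu80} and~\cite[Section~4]{DDS17}.

\begin{proposition}\label{prop:focal}
Locally, $p$ is a submersion of $\tilde M$ onto a Lorentzian submanifold $\tilde W$ of $H$, of dimension $d\leq2n$, to which $V$ is tangent and $\eta$ is normal. There is a constant $\beta\geq0$, equal to $0$ if $d=1$, such that
\begin{equation}\label{eq:spectrum}
\det(x-A_\zeta)=x^d+\beta^2\langle\zeta,\zeta\rangle x^{d-2}\quad\text{for all }\zeta\in\nu\tilde W.
\end{equation}
\end{proposition}

\begin{proof}
First, a real eigenvalue $\mu$ with $|\mu|>1$ is spacelike. Indeed, let $X$ be an eigenvector. By~\eqref{eq:SV}, $\langle X,i\xi\rangle=-\mu\langle X,V\rangle$. As $i\xi$ is a unit vector orthogonal to $V$,
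\[
\langle X,X\rangle\geq\langle X,i\xi\rangle^2-\langle X,V\rangle^2=(\mu^2-1)\langle X,V\rangle^2.
\]
So $X$ is spacelike if $\langle X,V\rangle\neq0$, and this is clear if $\langle X,V\rangle=0$. The eigenspace is therefore positive definite. It meets its orthogonal complement, the image of $\Ss-\mu$, only in $0$, so it is the whole primary component.

Hence Lemma~\ref{lem:focal} applies to $p$, and gives $\tilde W$. Here $K$ is the eigenspace of $\coth r$, or zero if $r=0$ or $\coth r$ is not an eigenvalue. The map $p$ commutes with $S^1$, so $V$ is tangent to $\tilde W$. The normal space in $H$ is $K\oplus\R\eta$, and the eigenvalues of $A_\eta$ are the constants
\[
\frac{\lambda\cosh r-\sinh r}{\cosh r-\lambda\sinh r},
\]
where $\lambda$ runs over the eigenvalues of $\Ss$ other than $\coth r$. They are purely imaginary, because
\[
\re\bigl((\lambda\cosh r-\sinh r)(\cosh r-\bar\lambda\sinh r)\bigr)
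=\tfrac12(1+|\lambda|^2)\bigl(\tau(\lambda)\cosh2r-\sinh2r\bigr)=0.
\]
By Lemma~\ref{lem:linear}(a), they all vanish except possibly for one simple pair $\pm i\beta$. This proves~\eqref{eq:spectrum} for the positive multiples of the vectors $\eta(z)$.

If $K\neq0$, then $d\eta=-(\sinh r)^{-1}\mathrm{Id}$ on $K$. Thus $\eta$ maps each fiber of $p$ onto an open subset of the unit normal sphere, and this is trivially true if $K=0$. So~\eqref{eq:spectrum} holds on a nonempty open subset of each normal space. Both sides are polynomial in $\zeta$, so it holds for all $\zeta$.
\end{proof}

\section{Rigidity of the focal submanifold}\label{sec:rigidity}

This section shows that~\eqref{eq:spectrum} is enough to identify $\tilde W$.

\begin{theorem}\label{th:rigidity}
Let $\tilde W$ be a Lorentzian submanifold of $H$, of dimension $d\leq2n$, that is tangent to $V$ and satisfies~\eqref{eq:spectrum} for a constant $\beta\geq0$. Then some nonempty open subset of $\tilde W$ is open in $\pi^{-1}(W)$, where $W$ is a totally geodesic $\C H^k$ with $k\leq n-1$, a totally geodesic $\R H^n$, or a submanifold $W_{\g{w}}$.
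\end{theorem}

Suppose first that $\II$ vanishes identically. Then $U=\R p\oplus T_p\tilde W$ is locally independent of $p$, and $\tilde W$ is locally open in $U\cap H$. Since $ip$ is tangent and $\Psi=0$, equation~\eqref{eq:Psi} shows that $U$ is a complex subspace. It is proper and contains a timelike vector, so $\pi(U\cap H)$ is a totally geodesic $\C H^k$ with $k\leq n-1$.

From now on we may therefore shrink $\tilde W$ and assume that $\II\neq0$ at every point.

\subsection{The second fundamental form}\hfill

For $\beta=0$, the next formula is the lift to $H$ of the one obtained in~\cite[Section~4]{DDS17}.

\begin{lemma}\label{lem:II}
We have $\Psi\neq0$ at every point, and there is a smooth tangent field $E$ with $\langle E,V\rangle=1$ such that
\begin{equation}\label{eq:II}
\II(X,Y)=\langle X,E\rangle\Psi Y+\langle Y,E\rangle\Psi X.
\end{equation}
Moreover, for every normal vector $\eta$,
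\begin{equation}\label{eq:traces}
\Psi E=0,\qquad \langle E,E\rangle\langle u_\eta,u_\eta\rangle=-\beta^2\langle\eta,\eta\rangle.
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:Psi} and~\eqref{eq:spectrum}, Lemma~\ref{lem:linear}(c) applies to each $A_\eta$. It gives a linear form $\omega_\eta$ with $\omega_\eta(V)=1$ and
\[
\langle\II(X,X),\eta\rangle=2\,\omega_\eta(X)\langle\Psi X,\eta\rangle.
\]
Thus $\II(X,X)$ is orthogonal to every normal vector that is orthogonal to $\Psi X$. In other words, $\II(X,X)\in\R\Psi X$ for every $X$. In particular $\Psi\neq0$.

Fix $\eta$ such that $\langle\Psi\,\cdot\,,\eta\rangle\neq0$. Outside the kernel of this form we obtain $\II(X,X)=2\,\omega_\eta(X)\Psi X$, and by continuity this holds for all $X$. Polarization gives~\eqref{eq:II}, with $E$ dual to $\omega_\eta$. Since $\Psi\neq0$, the right-hand side of~\eqref{eq:II} is an injective linear function of $E$, so $E$ is unique and smooth.

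Now, for every $\eta$, we have $A_\eta X=\langle X,E\rangle u_\eta+\langle X,u_\eta\rangle E$. By~\eqref{eq:spectrum}, $0=\tr A_\eta=2\langle E,u_\eta\rangle=2\langle\Psi E,\eta\rangle$, and then $-2\beta^2\langle\eta,\eta\rangle=\tr A_\eta^2=2\langle E,E\rangle\langle u_\eta,u_\eta\rangle$.
\end{proof}

\subsection{The linear subspace}\hfill

Let $\Dd$ be the distribution of tangent hyperplanes orthogonal to $E$. Then $T\tilde W=\Dd\oplus\R V$, the form $\II$ vanishes on $\Dd\times\Dd$, and each $u_\eta$ lies in $\Dd$. Also $\Psi|_{\Dd}\neq0$, because $\Psi V=0$.

\begin{lemma}\label{lem:autoparallel}
If $X$ and $Y$ are sections of $\Dd$, then so is $\nabla_XY$.
\end{lemma}

\begin{proof}
We must show that the tensor $C(X,Y)=\langle\nabla_XY,E\rangle=-\langle\nabla_XE,Y\rangle$ on $\Dd$ is zero. For sections of $\Dd$, equation~\eqref{eq:II} gives $(\nabla_X\II)(Y,Z)=-C(X,Y)\Psi Z-C(X,Z)\Psi Y$. So the Codazzi equation $(\nabla_X\II)(Y,X)=(\nabla_Y\II)(X,X)$ reads
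\begin{equation}\label{eq:codazzi}
C(X,X)\Psi Y=\bigl(2C(Y,X)-C(X,Y)\bigr)\Psi X.
\end{equation}

Next, let $\eta$ be a normal field and differentiate $\langle iE,\eta\rangle=\langle\Psi E,\eta\rangle=0$ along $X\in\Dd$. The vector $D_X\eta=-\langle X,u_\eta\rangle E+\nabla_X^\perp\eta$ is orthogonal to $iE$, and $D_XE=\nabla_XE+\langle E,E\rangle\Psi X$. Therefore $0=\langle iD_XE,\eta\rangle=\langle\nabla_XE,u_\eta\rangle+\langle E,E\rangle\langle i\Psi X,\eta\rangle$, that is,
\begin{equation}\label{eq:Cu}
C(X,u_\eta)=\langle E,E\rangle\langle i\Psi X,\eta\rangle.
\end{equation}

We now work at one point and claim that $C(X,X)=0$ for all $X\in\Dd$. If $\Psi$ has rank at least two, choose $Y$ with $\Psi Y\notin\R\Psi X$ in~\eqref{eq:codazzi}. If $\Psi$ has rank one, let $\eta$ span its image and put $u=u_\eta$. Then $u\neq0$, so $\langle\Psi u,\eta\rangle=\langle u,u\rangle>0$. Since $\langle i\eta,\eta\rangle=0$, equation~\eqref{eq:Cu} gives $C(\cdot,u)=0$. Setting $X=u$ in~\eqref{eq:codazzi} yields $C(u,\cdot)=0$, and then setting $Y=u$ yields $C(X,X)=0$.

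So $C$ is skew-symmetric, and~\eqref{eq:codazzi} becomes $3C(X,Y)\Psi X=0$. The vectors $X$ with $\Psi X\neq0$ are dense in $\Dd$, so $C=0$.
\end{proof}

In particular $\Dd$ is integrable. Let $L$ be a small connected piece of a leaf. For sections $X,Y$ of $\Dd$, the Gauss formula gives $D_XY=\nabla_XY+\langle X,Y\rangle p$. Hence the real subspace
\[
U=\R p\oplus\Dd_p\subset\C^{1,n}
\]
is the same for all $p\in L$. It has dimension $d$, so $L$ is open in $U\cap H$. Since $V$ is transversal to $L$, a neighborhood of $L$ in $\tilde W$ is swept out by rotating $L$ under $S^1$. It remains to identify $U$.

We note that
\begin{equation}\label{eq:iE}
iE_p\in U\quad\text{for all }p\in L.
\end{equation}
Indeed, $\Psi E=0$ means that $iE_p\in\R p\oplus T_p\tilde W$, and $U$ consists of the vectors of this space that are orthogonal to $E_p$.

\subsection{Proof of Theorem~\ref{th:rigidity}}\hfill

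\emph{The case $\beta=0$.} Fix $p\in L$. Some $u_\eta$ is nonzero, so $E=E_p$ is null by~\eqref{eq:traces}. Hence $E\in U$. Put $e=iE$. From $\langle E,ip\rangle=1$ and $\langle E,p\rangle=0$ we get $h(p,e)=-1$, so we are in the setting of Subsection~\ref{sec:examples}. By~\eqref{eq:iE},
\[
\R p\oplus\C e\subset U\subset(ie)^\perp=\R p\oplus\C e\oplus\C^{n-1}.
\]
Thus $U=U_{\g{w}}$ with $\g{w}=U\cap\C^{n-1}$, and $\g{w}$ is proper because $d\leq2n$. By Proposition~\ref{prop:examples}, $L$ agrees with $S_{\g{w}}\cdot p$ near $p$. So $\tilde W$ agrees with $\pi^{-1}(W_{\g{w}})$ near $p$.

\emph{The case $\beta>0$.} By~\eqref{eq:traces}, $E$ is timelike and $u_\eta\neq0$ whenever $\eta\neq0$. Hence $U$ is Lorentzian, $\C^{1,n}=U\oplus U^\perp$, and $U^\perp=\R E_p\oplus\nu_p\tilde W$ for every $p\in L$. For $x\in U$ let $Qx$ be the $U^\perp$-component of $ix$. Since $ip=V$ is tangent and $\langle V,E\rangle=1$,
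\begin{equation}\label{eq:Q}
Qp=E_p/\langle E_p,E_p\rangle\quad\text{for all }p\in L.
\end{equation}
The positive multiples of the points of $L$ fill an open subset of $U$. So~\eqref{eq:iE} and~\eqref{eq:Q} give $iQ(U)\subset U$.

The linear map $Q\colon U\to U^\perp$ is onto. Indeed, let $\zeta\in U^\perp$ be orthogonal to $Q(U)$, and take $p\in L$. Then $\zeta\in\nu_p\tilde W$ by~\eqref{eq:Q}, and $\langle u_\zeta,X\rangle=\langle QX,\zeta\rangle=0$ for $X\in\Dd_p$. As $u_\zeta$ is also orthogonal to $V$, we get $u_\zeta=0$ and so $\zeta=0$. Consequently $iU^\perp\subset U$.

For $\eta\in\nu_p\tilde W$, the vector $i\eta$ now lies in $U$ and is orthogonal to $p$. So it is tangent, and $u_\eta=-i\eta$. Then~\eqref{eq:traces} gives $\langle E,E\rangle=-\beta^2$ along $L$. By~\eqref{eq:Q}, the identity $\langle Qx,Qx\rangle=\beta^{-2}\langle x,x\rangle$ holds on $L$, and therefore on all of $U$. As $U$ is nondegenerate, $Q$ is injective. Thus $\dim U=\dim U^\perp=n+1$ and $iU=U^\perp$. This means that $h$ is real on $U$, with signature $(1,n)$. Hence $\pi(U\cap H)$ is a totally geodesic $\R H^n$, and $\tilde W$ agrees with its lift near $L$.\qed

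\section{Proof of the Main Theorem}\label{sec:proof}

In Subsection~\ref{sec:examples} we saw that the hypersurfaces (i)--(vi) are isoparametric, and that the submanifolds $W_{\g{w}}$ are ruled, homogeneous and minimal.

Conversely, let $M$ be a connected isoparametric hypersurface, and apply Section~\ref{sec:lorentz} to a connected open piece of $M$ with a unit normal field. If $\tau_0=1$, this piece is open in a horosphere by Proposition~\ref{prop:horosphere}. If $\tau_0<1$, then Proposition~\ref{prop:focal} and Theorem~\ref{th:rigidity} show that $p$ maps a nonempty open subset of the lift onto an open subset of $\pi^{-1}(W)$, where $W$ is a totally geodesic $\C H^k$ or $\R H^n$, or a submanifold $W_{\g{w}}$. Since $z=\cosh r\,p-\sinh r\,\eta$ and $\eta$ is a unit normal vector, a nonempty open subset of $M$ lies in the tube of radius $r$ around $W$. The value $r=0$ can occur only when $W$ is a hypersurface, that is, $W=W^{2n-1}$, and then the tube means $W$ itself.

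In every case, $M$ shares a nonempty open subset with a hypersurface $M_0$ that is closed, embedded and analytic by Subsection~\ref{sec:examples}. Smooth solutions of analytic elliptic equations are analytic~\cite{Mor58}, so $M$, which has constant mean curvature, is analytic too. Consider the points of $M$ that have a neighborhood in $M$ contained in $M_0$. They form a nonempty open set. This set is also closed, by the identity theorem applied to local defining functions of $M_0$. Hence $M$ is an open part of $M_0$.

It remains to locate the case $W=W_{\g{w}}$ in the list. Let $k=\dim\g{w}^\perp$. If $k=1$, we obtain (iv). Let $k\geq2$, so that $r>0$. If the K\"{a}hler angle of $\g{w}^\perp$ is not constant, we obtain (vi). If it is constantly $0$, then $\g{w}$ is complex and we obtain (i). If it is a constant $\varphi>0$, then $\g{w}^\perp\cap i\g{w}^\perp=0$, so $k\leq n-1$. If moreover $\varphi<\pi/2$, the compression of $i$ to $\g{w}^\perp$ is skew-adjoint and invertible, so $k$ is even. This is (v).\qed

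\begin{thebibliography}{99}

\bibitem{Be89} J.~Berndt, Real hypersurfaces with constant principal curvatures in complex hyperbolic space, \emph{J. Reine Angew. Math.} \textbf{395} (1989), 132--141.

\bibitem{Be98} J.~Berndt, Homogeneous hypersurfaces in hyperbolic spaces, \emph{Math. Z.} \textbf{229} (1998), 589--600.

\bibitem{BB01} J.~Berndt, M.~Br\"{u}ck, Cohomogeneity one actions on hyperbolic spaces, \emph{J. Reine Angew. Math.} \textbf{541} (2001), 209--235.

\bibitem{BD09} J.~Berndt, J.~C.~D\'{\i}az-Ramos, Homogeneous hypersurfaces in complex hyperbolic spaces, \emph{Geom. Dedicata} \textbf{138} (2009), 129--150.

\bibitem{BT07} J.~Berndt, H.~Tamaru, Cohomogeneity one actions on noncompact symmetric spaces of rank one, \emph{Trans. Amer. Math. Soc.} \textbf{359} (2007), 3425--3438.

\bibitem{Ca38} \'{E}.~Cartan, Familles de surfaces isoparam\'{e}triques dans les espaces \`{a} courbure constante, \emph{Ann. Mat. Pura Appl.} \textbf{17} (1938), 177--191.

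\bibitem{CD26} \'{A}.~Cidre-D\'{\i}az, M.~Dom\'{\i}nguez-V\'{a}zquez, Minimal homogeneous submanifolds of complex hyperbolic spaces, arXiv:2605.10274.

\bibitem{CH25} B.~Csik\'{o}s, M.~Horv\'{a}th, Classification of certain rational isoparametric functions on Damek-Ricci spaces, arXiv:2505.10608.

\bibitem{DD12} J.~C.~D\'{\i}az-Ramos, M.~Dom\'{\i}nguez-V\'{a}zquez, Inhomogeneous isoparametric hypersurfaces in complex hyperbolic spaces, \emph{Math. Z.} \textbf{271} (2012), 1037--1042.

\bibitem{DDS17} J.~C.~D\'{\i}az-Ramos, M.~Dom\'{\i}nguez-V\'{a}zquez, V.~Sanmart\'{\i}n-L\'{o}pez, Isoparametric hypersurfaces in complex hyperbolic spaces, \emph{Adv. Math.} \textbf{314} (2017), 756--805.

\bibitem{H84} J.~Hahn, Isoparametric hypersurfaces in the pseudo-Riemannian space forms, \emph{Math. Z.} \textbf{187} (1984), 195--208.

\bibitem{LR99} M.~Lohnherr, H.~Reckziegel, On ruled real hypersurfaces in complex space forms, \emph{Geom. Dedicata} \textbf{74} (1999), 267--286.

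\bibitem{Mo85} S.~Montiel, Real hypersurfaces of a complex hyperbolic space, \emph{J. Math. Soc. Japan} \textbf{37} (1985), 515--535.

\bibitem{Mor58} C.~B.~Morrey, On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations, I, \emph{Amer. J. Math.} \textbf{80} (1958), 198--218.

\bibitem{Mu80} H.~F.~M\"{u}nzner, Isoparametrische Hyperfl\"{a}chen in Sph\"{a}ren, \emph{Math. Ann.} \textbf{251} (1980), 57--71.

\bibitem{No75} K.~Nomizu, \'{E}lie Cartan's work on isoparametric families of hypersurfaces, \emph{Proc. Sympos. Pure Math.} \textbf{27}, Part~1 (1975), 191--200.

\bibitem{No81} K.~Nomizu, On isoparametric hypersurfaces in the Lorentzian space forms, \emph{Japan. J. Math.} \textbf{7} (1981), 217--226.

\bibitem{ON83} B.~O'Neill, \emph{Semi-Riemannian geometry with applications to relativity}, Academic Press, New York, 1983.

\bibitem{X99} L.~Xiao, Lorentzian isoparametric hypersurfaces in $H_1^{n+1}$, \emph{Pacific J. Math.} \textbf{189} (1999), 377--397.

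\end{thebibliography}

\end{document}
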